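# Large deviations for the two-dimensional stochastic Navier–Stokes equation up to the critical Landau–Lifshitz noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cerrai and Debussche proved a large deviation principle for the 2D Navier–Stokes equation with a noise of intensity $\epsilon$ that approaches space-time white noise as a correlation parameter $\delta$ vanishes. We prove it for noises that are $\alpha$ derivatives rougher, for all $0\le\alpha\le1$. For $\alpha<1$ no relation between $\epsilon$ and $\delta$ is needed in $H^s$, $s<-\alpha$, and the principle holds in $H^{-\alpha}$ if and only if $\epsilon\log(1/\delta)\to0$. For the scaling-critical Landau–Lifshitz noise, $\alpha=1$, it holds in $H^{-1}$ whenever $\epsilon\log^3(1/\delta)\to0$. The nonlinearity is neither truncated nor renormalised.

## 1. Introduction

### 1.1 Setting

Let $H^s$ be the Sobolev space of mean-zero, divergence-free fields on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, and let $H=H^0$. Put $m=-\mathsf P\operatorname{div}$, where $\mathsf P$ is the Leray projection. On $[0,T]$ consider
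$$du_\epsilon=\big(\Delta u_\epsilon+m(u_\epsilon\otimes u_\epsilon)\big)dt+\sqrt\epsilon\,Q_\epsilon\,dW,\qquad u_\epsilon(0)=u_0\in H.\tag{1}$$
Here $W$ is a cylindrical Wiener process on $H$, and $Q_\epsilon$ is a Fourier multiplier with even symbol $\sigma_\epsilon$. We always assume:

* $0\le\sigma_\epsilon(k)\le C|k|$, and $\sigma_\epsilon$ converges pointwise to the symbol of a multiplier $Q$.
* For each $\epsilon$ there is $\kappa>0$ with $\sum_k|k|^{\kappa-2}\sigma_\epsilon(k)^2<\infty$.

The second condition involves no uniformity in $\epsilon$. It only makes (1) well posed in $H$.

Let $z_\epsilon(t)=\sqrt\epsilon\int_0^te^{(t-s)\Delta}Q_\epsilon\,dW(s)$. For $h\in L^2(0,T;H)$, with norm $\|h\|$, let $u^h$ be the Navier–Stokes solution with datum $u_0$ and force $Qh$. Set
$$I(u)=\inf\{\tfrac12\|h\|^2:u=u^h\}.$$
"The LDP" means the large deviation principle for $u_\epsilon$ with speed $1/\epsilon$ and good rate function $I$.

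The model case is
$$\sigma_\epsilon(k)=|k|^\alpha(1+\delta|k|^{2\beta})^{-1/2},\qquad 0\le\alpha\le1,\quad\beta>\alpha,\quad0<\delta=\delta(\epsilon)\to0,\tag{2}$$
with frequency cutoff $N=\delta^{-1/(2\beta)}$. The action is then $\frac12\int_0^T\|\partial_tu-\Delta u-m(u\otimes u)\|_{H^{-\alpha}}^2dt$. The limiting equation is subcritical exactly when $\alpha<1$. The case $\alpha=1$ is the thermal noise of Landau and Lifshitz.

### 1.2 Previous results

* For $\alpha=0$, Cerrai and Debussche [CD] proved the LDP in $C([0,T];H)$ if $\epsilon\delta^{-\eta}\to0$ for some $\eta>0$. For smoother data they proved it in certain negative Besov spaces with no scaling condition.
* Cerrai and Paskal [CP] weakened the first condition to $\epsilon\log(1/\delta)\to0$. This is the best result I know for (1). Bai, Feng and Zhao [BFZ] treat multiplicative amplitudes and invariant measures, again for $\alpha=0$ and under polynomial scaling.
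* For $\alpha=1$ in three dimensions, Gess, Heydecker and Wu [GHW] proved an upper bound and a restricted lower bound when $\epsilon N^5\to0$. In two dimensions their trace condition reads $\epsilon N^4\to0$. The method of [CP] needs $z_\epsilon\to0$ in $L^4$, which for $\alpha>0$ means $\epsilon N^{2\alpha}\to0$.
* Regularity structures give LDPs for various subcritical singular equations [HW, BHT]. That theory does not apply at criticality.

### 1.3 New results

Define
$$\gamma_j=\sqrt\epsilon\,\sup_k\frac{\sigma_\epsilon(k)}{2^j+|k|},\qquad\Lambda_\epsilon=\sum_{j\ge1}\sqrt j\,\gamma_j .$$

**Theorem 1.** *If $\Lambda_\epsilon\to0$, the LDP holds in $C([0,T];H^{-1})$ for every $u_0\in H$. In particular it holds:*

1. *for the critical noise (2) with $\alpha=1$, whenever $\epsilon\log^3(1/\delta)\to0$;*
2. *with no scaling condition, whenever $\sigma_\epsilon(k)\le C|k|/\log^p(2|k|)$ for some $p>3/2$.*

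Indeed, $\gamma_j\le\sqrt\epsilon\min(1,2^{-j}N)$ in case 1, and $\gamma_j\le C\sqrt\epsilon\,j^{-p}$ in case 2. So at criticality the cutoff may be as large as $\exp(o(\epsilon^{-1/3}))$, whereas the methods above allow only a power of $1/\epsilon$.

**Theorem 2.** *Suppose $\sigma_\epsilon(k)\le C|k|^\alpha$ with $0\le\alpha<1$. Let $s<1-2\alpha$ and $u_0\in H^{\max(s,0)}$. Let $\mathcal X$ be a separable Banach space of distributions in which $H^s$ embeds continuously, and suppose that $z_\epsilon$ and $u_\epsilon$ have paths in $C([0,T];\mathcal X)$. Then the LDP holds in $C([0,T];\mathcal X)$ if and only if $z_\epsilon\to0$ in probability in that space.*

**Corollary 3.** *Consider (2) with $\alpha<1$ and $u_0\in H$. The LDP always holds in $C([0,T];H^s)$ for $s<-\alpha$. It holds in $C([0,T];H^{-\alpha})$ if and only if $\epsilon\log(1/\delta)\to0$.*

The case $\alpha=0$ contains both theorems of [CD]; for their Besov space $\mathcal B^r_p$, take $s=r+1-2/p$. It also shows that the condition of [CP] is necessary.

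I do not claim that the exponent $3$ in Theorem 1 is optimal. I expect the threshold to be $\epsilon\log(1/\delta)\to0$, because in the truncated equilibrium model the viscosity is renormalised when $\epsilon\log N\asymp1$ [JP, KRYZ].

### 1.4 Method

We add the frequencies of the noise one scale at a time, from fine to coarse, as in the renormalisation group approaches of Kupiainen [K] and Duch [D]. No expansion in trees is used. The main deterministic step, Lemma 6, bounds the linearised response at each scale by its action on constant fields, in the spirit of the $T(1)$ theorem [DJ].

That action is odd under point reflections and Lipschitz in the noise, so Gaussian concentration makes it small. The idea of estimating stochastic objects through their sensitivity to the noise comes from [LOTT, HS]. The final passage from isoperimetry to large deviations follows [L].

## 2. Preliminaries

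Constants never depend on $\epsilon$ or on scale indices. We write $\|\cdot\|_{q,p}$ for the norm of $L^q(0,T;L^p(\mathbb T^2))$, and $\|\cdot\|_\infty=\|\cdot\|_{\infty,\infty}$. The *energy pairs* are $(q,p)=(\infty,2)$ and $(4,4)$. Let $Z=C([0,T];H)\cap L^4_{t,x}$.

### 2.1 Standard facts

Put $G\varphi(t)=\int_0^te^{(t-s)\Delta}\varphi(s)ds$ and $K=Gm$. The energy and Ladyzhenskaya inequalities give
$$\|e^{t\Delta}f_0+G\varphi\|_Z\le C(\|f_0\|_H+\|\varphi\|_{L^2H^{-1}}),\qquad\|KF\|_Z\le C\|F\|_{2,2}.\tag{3}$$

For mean-zero, divergence-free $f\in L^4_{t,x}$, the equation $u=f+K(u\otimes u)$ has a unique solution $u=\mathcal S(f)\in L^4_{t,x}$. The map $\mathcal N(f)=\mathcal S(f)-f$ is bounded and Lipschitz from bounded subsets of $L^4_{t,x}$ to $Z$.

This is classical (compare [CP, §3.2]). Existence and boundedness follow from
$$\tfrac d{dt}\|\mathcal N\|_{L^2}^2+\|\nabla\mathcal N\|_{L^2}^2\le C\|f\|_{L^4}^4(1+\|\mathcal N\|_{L^2}^2).$$
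Uniqueness and the Lipschitz bound follow from (3) on intervals where the solutions have small $L^4_{t,x}$ norm. We have $u_\epsilon=\mathcal S(z_\epsilon+e^{t\Delta}u_0)$.

Let $\mu$ be the law of $z_\epsilon$ on $Z$. Its Cameron–Martin unit ball is $\mathcal B=\{\sqrt\epsilon\,GQ_\epsilon h:\|h\|\le1\}$. With $\Phi$ the normal distribution function and $\mu_*$ the inner measure, Gaussian isoperimetry [L] states that for Borel sets $E$,
$$\mu_*(E+r\mathcal B)\ge\Phi\big(\Phi^{-1}(\mu(E))+r\big).\tag{4}$$
The Cameron–Martin formula and Chebyshev's inequality give
$$\mu(E+b)\ge\tfrac14e^{-2r-r^2/2}\qquad\text{if }\mu(E)\ge\tfrac12,\ b\in r\mathcal B.\tag{5}$$

### 2.2 Norms at scale $j$

A *field* is a bounded measurable function on $[0,T]\times\mathbb T^2$. An *admissible norm* is one of the form
$$\|F\|=\big\|\,\nu*|F|\,\big\|_{q,p},$$
where $1\le p,q\le\infty$ and $\nu$ is a probability measure on $\mathbb T^2$. Estimates without superscripts hold uniformly over admissible norms. A superscript $q,p$ selects $\|\cdot\|_{q,p}$, and a superscript $\infty$ selects $\|\cdot\|_\infty$.

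Let $\Pi_j$ be the projection on spatial frequencies $|k|\le2^j$. Let $X_j$ be the space of fields $\psi=\Pi_j\psi$ that are Lipschitz in time. Define
$$\|\psi\|_{X_j}=\|\psi\|+4^{-j}\|\partial_t\psi\|,$$
$$\|F\|_{Y_j}=\inf\big\{\|F_0\|+\|F_1\|:\ \Pi_jF=\Pi_j(F_0+4^{-j}\partial_tF_1)\big\},$$
where $F_0,F_1$ are fields and $F_1$ is Lipschitz in time with $F_1(0)=0$. We constantly use the monotonicity
$$\|\psi\|\le\|\psi\|_{X_{j+1}}\le\|\psi\|_{X_j},\qquad\|F\|_{Y_j}\le\|F\|_{Y_{j+1}}\le\|F\|.$$
For scalar $\psi\in X_j$, Leibniz's rule gives
$$\|\psi F\|_{Y_j}\le\|\psi\|_{X_j}\|F\|_{Y^\infty_{j+1}}.\tag{6}$$

### 2.3 Decomposition of the kernel

Fix a smooth radial $\chi$ equal to $1$ on $|\xi|\le\frac12$ and to $0$ on $|\xi|\ge1$. Let $P_i$ have symbol $\chi(2^{-i}k)$, and put $D_i=P_i-P_{i-1}$.

On $\mathbb R^2$ the kernel of $mD_l$ is $\kappa_l(y)=2^{3l}\kappa_0(2^ly)$, with $\kappa_0$ Schwartz. Summing over all integers $l\le j$ shows that the kernel of $mP_j$ is bounded by $C2^jw_j$, where
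$$w_j(y)=c\,4^j(1+2^j|y|)^{-3}$$
is normalised to be a probability density.

Fix a smooth $\zeta$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Let $S_i$ be time convolution with the multiplier $4^i\zeta'(4^it)\chi(2^{-i}k)e^{-t|k|^2}$, fields being extended by zero to $t<0$. This is an approximate identity, and $S_0$ kills mean-zero fields. Set
$$\mathcal A_i=4^i(S_i-S_{i-1})G,\qquad K_i=(S_i-S_{i-1})K=4^{-i}\mathcal A_i\,mP_{i+1},\qquad K_{>j}=\sum_{i>j}K_i .$$
Thus $K_{>j}=(1-S_j)K$ and $K_{>0}=K$.

For $i>j\ge0$, the operator $(S_i-S_j)G$ is time convolution with
$$\big[\zeta(4^it)\chi(2^{-i}k)-\zeta(4^jt)\chi(2^{-j}k)\big]e^{-t|k|^2}.$$
This function, and $4^{-i}\partial_t$ of it, are bounded by $Ce^{-c(4^j+|k|^2)t}$. By Plancherel and Young, $f=e^{t\Delta}f_0+G\varphi$ therefore satisfies
$$\|(S_i-S_j)f\|_{X_i^{\infty,2}}+2^j\|(S_i-S_j)f\|_{X_i^{2,2}}\le C\big(\|f_0\|_H+\|(2^j+|\nabla|)^{-1}\varphi\|_{2,2}\big).\tag{7}$$

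An operator has *type $i$* if it is convolution with $2^{4i}\kappa(4^it,2^ix)$, where $\kappa$ is a fixed Schwartz function that vanishes for $t\le0$ and has spatial spectrum in the unit ball. The operators $S_i$ and $\mathcal A_i$ have type $i$, and applying $4^{-i}\partial_t$ preserves the type. Moving time derivatives onto the kernel gives, for $\mathcal A$ of type $i$,
$$\|\mathcal AF\|_{X_i}\le C\|F\|_{Y_i},\qquad\|K_iF\|_{X_i}\le C2^{-i}\|F\|_{Y_i}.\tag{8}$$
For an energy pair, Young's inequality and (3) give in the same way
$$\|\mathcal AF\|_{X_i^{q,p}}\le C2^i\|F\|_{Y_i^{2,2}},\qquad\|S_iKF\|_{X_i^{q,p}}\le C\|F\|_{Y_i^{2,2}}.\tag{9}$$
Finally, $K_{>j}$ has a causal kernel of $L^1$ norm at most $C2^{-j}$.

## 3. Deterministic estimates

For a vector field $U$ put $B_U\psi=U\otimes\psi+\psi\otimes U$. Note that
$$v\otimes v-v'\otimes v'=B_{(v+v')/2}(v-v').$$
Define
$$L_j^U=(1-K_{>j}B_U)^{-1},\qquad M_j^U=(1-B_UK_{>j})^{-1},\qquad R_j^U=B_UL_j^U=M_j^UB_U .$$
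These Volterra inverses exist and are bounded in every admissible norm, since the Neumann series converge after inserting an exponential weight in time. Direct multiplication gives
$$R_j^V-R_j^U=M_j^VB_{V-U}L_j^U.\tag{10}$$
Put
$$\tau_j(U)=2^{-j}\sup\|R_j^U\|_{X_j\to Y_j},\qquad\Theta_j(U)=\sum_{i>j}\tau_i(U),$$
where the supremum is over admissible norms. For fixed $U$ and $i\to\infty$, we have $L_i^U,M_i^U\to1$ in operator norm and $\tau_i(U)=O(2^{-i})$. We omit $U$ when it is clear.

**Lemma 4.** *There is $c_0>0$ such that, if $\Theta_j(U)\le c_0$, then for all $i>j$*
$$\|L_j\psi\|\le2\|\psi\|_{X_{j+1}},\qquad\|M_jF\|_{Y_{j+1}}\le2\|F\|,$$
$$\|R_j\|_{X_{j+1}\to Y_i}\le2^{i+1}\tau_i,\qquad\|R_j\|_{X_i\to Y_{j+1}}\le2^{i+1}\tau_i .$$

*Proof.* From $K_{>l-1}=K_l+K_{>l}$ we get
$$L_{l-1}=L_l(1-K_lR_l)^{-1},\qquad M_{l-1}=(1-R_lK_l)^{-1}M_l .$$
By (8), the two inverses have norm at most $(1-C\tau_l)^{-1}$ on $X_l$ and on $Y_l$ respectively. For small $c_0$ the product of these numbers over $l>j$ is at most $2$.

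By monotonicity, $L_j=L_iE$ and $M_j=E'M_i$, where $\|E\|_{X_{j+1}\to X_i}\le2$ and $\|E'\|_{Y_i\to Y_{j+1}}\le2$. Hence $R_j=R_iE=E'R_i$, which gives the last two bounds. Letting $i\to\infty$ gives the first two. ∎

The next lemma is a local commutator estimate of Calderón type. It is the reason for allowing the averaging measure $\nu$. Given $j$ and an admissible norm, a prime denotes the admissible norm with $\nu$ replaced by $\nu*w_j$. Then
$$\|F\|'\le\|F\|,\qquad\|F\|_{Y_j}\le C\|F\|'_{Y_j}.\tag{11}$$
For the second bound, replace $F_0,F_1$ by $P_{j+1}F_0,P_{j+1}F_1$ in the definition of $Y_j$.

**Lemma 5.** *For scalar $\psi\in X_j$ and $i>j$,*
$$\big\|[K_i,\psi]F\big\|'_{X_{i+1}}\le C\,2^j4^{-i}\|\psi\|_{X_j}\|F\|_{Y_{i+1}^\infty}.$$

*Proof.* Normalise $\|\psi\|_{X_j}=1$ and write $m_i=mP_{i+1}$.

*Step 1: if $\|F\|_\infty\le1$, then $\|[m_i,\psi]F\|'\le C2^j$.*

Fix the time, regard functions as periodic on $\mathbb R^2$, and put $\Psi=w_j*|\psi|$. Since $\psi=P_{j+1}\psi$, we have $|\nabla^n\psi|\le C2^{nj}\Psi$ for $n\le2$. Also $\Psi(x-y)\le(1+2^j|y|)^3\Psi(x)$ and $w_j*\Psi\le C\Psi$.

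The kernel bound for $mP_j$ gives $|[mP_j,\psi]F|\le C2^j\Psi$. For $l>j$, Taylor's formula gives
$$[mD_l,\psi]F=-\nabla\psi\cdot\big((y\kappa_l)*F\big)+O(2^{2j-l}\Psi).$$
Therefore
$$|[m_i,\psi]F|\le C2^j\Psi\,(1+|\mathcal CF|),\qquad\mathcal CF=\sum_{j<l\le i+1}(y\kappa_l)*F.$$
The symbols of the summands are uniformly bounded and supported in dyadic annuli, so $\mathcal C$ is bounded on $L^2(\mathbb R^2)$. Its kernel has $L^1$ norm at most $C$ on $|y|>2^{-j}$.

Take a ball of radius $2^{-j}$, and split $F$ into its restriction to the doubled ball and the rest. The two bounds show that the average of $|\mathcal CF|$ over the ball is at most $C$. Both $\Psi$ and $w_j$ are comparable to constants on such balls. Hence $w_j*|[m_i,\psi]F|\le C2^j\Psi$, which proves Step 1.

*Step 2: if $\|F\|_\infty\le1$ and $\mathcal A$ has type $i$, then $\|[\mathcal Am_i,\psi]F\|'\le C2^j$.*

Write $[\mathcal Am_i,\psi]=\mathcal A[m_i,\psi]+[\mathcal A,\psi]m_i$. Step 1 handles the first term. The increment of $\psi$ over a shift $(t,y)$ has norm at most $C(4^j|t|+2^j|y|)$. So the second term has norm at most $C2^{j-i}\|m_iF\|_\infty\le C2^j$.

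*Step 3.* The commutator lies in $X_{i+1}$ and depends only on $\Pi_{i+1}F$. So we may take $F=F_0+\partial F_1$, where $\partial=4^{-i-1}\partial_t$. Let $K_i^{(n)}=\partial^nK_i$. Then
$$[K_i,\psi]F=[K_i,\psi]F_0+[K_i^{(1)},\psi]F_1-K_i(F_1\partial\psi),$$
$$\partial\big([K_i^{(n)},\psi]F_n\big)=[K_i^{(n+1)},\psi]F_n-(\partial\psi)K_i^{(n)}F_n\qquad(n=0,1).$$
By Step 2, each commutator on the right is bounded by $C2^j4^{-i}\|F_n\|_\infty$. Each term containing $\partial\psi$, including $\partial K_i(F_1\partial\psi)=K_i^{(1)}(F_1\partial\psi)$, is bounded by $C2^{-i}4^{j-i}\|F_n\|_\infty$, which is smaller. ∎

**Lemma 6 (testing on constants).** *After decreasing $c_0$, there are $\ell\in\mathbb N$ and $C_*$ such that $\Theta_j(U)\le c_0$ implies*
$$\tau_j(U)\le C_*2^{-j}\max_e\|\Pi_{j+1}S_{j+\ell}R_j^Ue\|_\infty+\tfrac12\sup_{i>j}\tau_i(U).$$
*Here $e$ ranges over the two constant coordinate vector fields.*

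*Proof.* Put $F=R_je$ and $\bar\tau=\sup_{i>j}\tau_i$. Lemma 4 gives $\|F\|_{Y_i^\infty}\le2^{i+1}\tau_i$ for $i>j$.

Let $\psi\in X_j$ be scalar with $\|\psi\|_{X_j}=1$. Since $B_U$ commutes with multiplication by $\psi$,
$$(1-K_{>j}B_U)(\psi L_je)=\psi e-[K_{>j},\psi]F.$$
Applying $R_j$ yields
$$R_j(\psi e)=\psi F+\sum_{i>j}R_j[K_i,\psi]F.$$
Use (11), then Lemma 4 in the primed norm, then Lemma 5:
$$\|R_j[K_i,\psi]F\|_{Y_j}\le C2^i\tau_{i+1}\cdot2^j4^{-i}\cdot2^i\tau_{i+1}=C2^j\tau_{i+1}^2 .$$
With (6), this gives
$$\tau_j\le C2^{-j}\max_e\|R_je\|_{Y_{j+1}^\infty}+Cc_0\bar\tau.$$

Next, $(1-S_{j+\ell})F=(\partial_t-\Delta)\eta$ with $\eta=\sum_{i>j+\ell}4^{-i}\mathcal A_iF$. By (8), $\|\eta\|_\infty\le C2^{-j-\ell}\bar\tau$. Take
$$F_0=\Pi_{j+1}S_{j+\ell}F-\Delta P_{j+2}\eta,\qquad F_1=4^{j+1}P_{j+2}\eta$$
in the definition of $Y_{j+1}^\infty$. We obtain
$$\|F\|_{Y_{j+1}^\infty}\le\|\Pi_{j+1}S_{j+\ell}F\|_\infty+C2^{j-\ell}\bar\tau,$$
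with $C$ independent of $\ell$. Choose $\ell$ large and $c_0$ small. ∎

The constants $c_0$ and $\ell$ are now fixed.

**Lemma 7.**

*(a) If $\Theta_j(U)+8\cdot2^{-j}\|U-V\|_\infty\le c_0$, then $\Theta_j(V)\le c_0$ and*
$$\tau_i(V)\le\tau_i(U)+8\cdot2^{-i}\|U-V\|_\infty\qquad(i\ge j).$$

*(b) If $\Theta_j(U)\le c_0/2$ and $\|\phi\|_{X_{j+1}^\infty}\le2^jc_0/32$, then*
$$v=\phi+K_{>j}(B_Uv+v\otimes v)$$
*has a unique bounded solution, and $\|v\|_\infty\le2\|\phi\|_{X_{j+1}^\infty}$.*

*Proof.* (a) Whenever $\Theta_i(V)\le c_0$, the inequality at level $i$ follows from (10) and Lemma 4. This covers all large $i$. If the inequality holds at all levels above $i\ge j$, summing it gives $\Theta_i(V)\le c_0$. Conclude by downward induction.

(b) By contraction, this Volterra equation has a unique continuous local solution, which extends as long as it stays bounded. On $[0,t]$ it equals $L_j^V\phi$, where $V=U+\frac12v\mathbf 1_{[0,t]}$. If $|v|\le2^jc_0/8$ on $[0,t]$, then (a) and Lemma 4 improve this to $|v|\le2\|\phi\|_{X_{j+1}^\infty}\le2^jc_0/16$. Continuity in $t$ finishes the proof. ∎

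The next lemma is used twice: with $\lambda=1$ to compare two realisations of the noise, and with $\lambda=0$ to add a control.

**Lemma 8.** *There is $c_1>0$ with the following property. Let $0\le j<n$ and $\lambda\in\{0,1\}$, and let $(q,p)$ be an energy pair. Suppose that $\tau_i(U)\le s_i$ for $i>j$, that $2^is_i$ is nondecreasing, and that $\bar s:=\sum_{i>j}s_i\le c_1$. Let $f_i\in X_i$, with $f_i=0$ for $i>n$, and let $v$ be a bounded solution of*
$$v=\sum_{i>j}f_i+K_{>j}F,\qquad F=B_Uv+\lambda\,v\otimes v.$$
*Put $\phi_i=\sum_{j<l\le i}(f_l+K_lF)$. Assume that for $j<i\le n$*
$$2^i\|f_i\|_{X_i^{2,2}}\le a,\qquad\Big\|\sum_{j<l\le i}f_l\Big\|_{X_i^{q,p}}\le a,\qquad\lambda\|\phi_i\|_{X_i^\infty}\le2^is_i.$$
*Then*
$$\|F\|_{Y_j^{2,2}}+\|K_{>j}F\|_{q,p}\le C\bar sa,\qquad\|\mathcal A_iF\|_{X_i^{q,p}}\le C2^ia\sum_{l\ge i}s_l\quad(i>j).$$

*Proof.* For $i\ge j$ let $v_i$ solve
$$v_i=\phi_i+K_{>i}F_i,\qquad F_i=B_Uv_i+\lambda\,v_i\otimes v_i.$$
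Thus $v_j=0$, and $v_i=v$ for $i\ge n$. If $\lambda=1$, Lemma 7(b) gives existence and the bound $\|v_i\|_\infty\le2^{i+1}s_i$ for $j<i\le n$. The bound extends to $i>n$ because $2^is_i$ is nondecreasing. By Lemma 7(a), the fields
$$V_i=U+\tfrac\lambda2(v_i+v_{i-1}),\qquad\tilde V_i=U+\tfrac\lambda2v_i$$
satisfy $\tau_i(V_i),\tau_i(\tilde V_i)\le17s_i$.

Subtracting consecutive equations gives
$$v_i-v_{i-1}=f_i+K_i(F-F_{i-1})+K_{>i}(F_i-F_{i-1}).$$
Since $F_i-F_{i-1}=B_{V_i}(v_i-v_{i-1})$, it follows that
$$F_i-F_{i-1}=R_i^{V_i}\big(f_i+K_i(F-F_{i-1})\big).$$
Let $d_i=\|F_i-F_{i-1}\|_{Y_i^{2,2}}$, which vanishes for $i>n$. By (8) and monotonicity, $d_i\le Cs_i(a+\sum_{l\ge i}d_l)$. Summing over $i$ and taking $c_1$ small, we get
$$d_i\le Cs_ia\quad(i>j),\qquad\|F-F_i\|_{Y_i^{2,2}}\le Ca\sum_{l>i}s_l\quad(i\ge j).\tag{12}$$
Since $F_j=0$, this bounds $\|F\|_{Y_j^{2,2}}$.

Now let $\rho_i=\sum_{j<l\le i}K_lF$. From $F_i=R_i^{\tilde V_i}\phi_i$ we have
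$$\|F_i\|_{Y_i^{q,p}}\le C2^is_i\big(a+\|\rho_i\|_{X_i^{q,p}}\big).\tag{13}$$
In the $l$-th term of $\rho_i$ write $F=F_l+\sum_{r>l}(F_r-F_{r-1})$, and exchange the sums:
$$\rho_i=\sum_{j<l\le i}K_lF_l+\sum_{r>j+1}\big(S_{\min(i,r-1)}-S_j\big)K(F_r-F_{r-1}).$$
By (8), (9), (12) and (13),
$$\|\rho_i\|_{X_i^{q,p}}\le C\sum_{j<l\le i}s_l\big(a+\|\rho_l\|_{X_l^{q,p}}\big)+C\bar sa.$$
For small $c_1$ this gives $\|\rho_i\|_{X_i^{q,p}}\le C\bar sa$. Letting $i\to\infty$ bounds $K_{>j}F$.

For the last assertion, apply (8) and (13) to $\mathcal A_iF_i$, and apply (9) and (12) to $\mathcal A_i(F-F_i)$. ∎

## 4. The good event

Assume $\Lambda_\epsilon\to0$. Fix $\vartheta\in(0,1)$, on which constants may now depend. Put
$$\Gamma=(\Lambda_\epsilon+\sqrt\epsilon)^{-1/2},\qquad g_j=\Gamma\sup_{l\ge1}2^{-\vartheta(j-l)_+}\sqrt l\,\gamma_l,\qquad\Sigma_j=\sum_{i\ge j}g_i,\qquad\Sigma=\Sigma_1 .$$
Then $\Gamma\to\infty$, and
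$$2^{-\vartheta}g_j\le g_{j+1}\le g_j,\qquad\sum_{l\le j}2^lg_l\le C2^jg_j,\qquad\Sigma\le C\Gamma\Lambda_\epsilon\to0.\tag{14}$$
For the last bound, the indices $l\le j$ in the supremum contribute a geometric sum. For $l>j$, since $\gamma_l$ is nonincreasing, $\sqrt l\,\gamma_l\le C\sum_{n\ge j/2}\gamma_n/\sqrt n$. The sum of this over $j$ is at most $C\Lambda_\epsilon$. From now on $\epsilon$ is small.

Fix an auxiliary integer $J\ge1$. All estimates will be uniform in $J$. For $z\in Z$, put $z_i=(S_i-S_{i-1})z$ for $1\le i\le J$, and $z_i=0$ for $i>J$. Let $U_j$ be the bounded solution on $[0,T]$, if it exists, of
$$U_j=\sum_{i>j}z_i+K_{>j}(U_j\otimes U_j).$$
It is unique. We have $U_j=0$ for $j\ge J$, and $U_0=\mathcal S(S_Jz)$. Define three observables:
$$O_j^1=\Pi_jz,\qquad O_j^2=\Pi_jK(U_j\otimes U_j),\qquad O_j^3=\big(\Pi_{j+1}S_{j+\ell}R_j^{U_j}e\big)_e .$$
Call level $j\in\{1,\dots,J\}$ *good* if $U_j$ exists and
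$$\|O_j^1\|_\infty\le2^jg_j,\qquad\|O_j^2\|_\infty\le2^jg_j\Sigma_j,\qquad\|O_j^3\|_\infty\le2^jg_j.$$
Let $\Omega_j$ be the set of $z$ for which all levels $j<i\le J$ are good. In particular $\Omega_J=Z$. These sets are Borel, because $U_j$ exists on an open set of $z$ and depends continuously on $z$ there.

**Lemma 9.** *Let $0\le j\le J$ and $z\in\Omega_j$. Then $U_j$ exists, and for all $i>j$*
$$\tau_i(U_j)\le C_1g_i,\qquad\|U_j-U_i\|_\infty\le C_22^ig_i.\tag{15}$$
*Moreover, with $\Xi_i=\sum_{j<l\le i}\big(z_l+K_l(U_j\otimes U_j)\big)$,*
$$\|\Xi_i\|_{X_i^\infty}\le C2^ig_i,\qquad\|U_j\otimes U_j-U_i\otimes U_i\|_{Y_i^\infty}\le C4^ig_i^2.\tag{16}$$

*Proof.* Put $\theta_i=z_i+K_i(U_i\otimes U_i)$. It vanishes for $i>J$. At a good level it equals $(S_i-S_{i-1})(O_i^1+O_i^2)$, so $\|\theta_i\|_{X_i^\infty}\le C_32^ig_i$. Using (14), choose $C_2$ so that $2C_3\sum_{l\le i}2^lg_l\le C_22^ig_i$. Set $C_1=2C_*+16C_2$.

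We prove existence and (15) by downward induction. The case $j=J$ is trivial. Suppose they hold at all levels $\ge j$, and let $z\in\Omega_{j-1}$. For $i\ge j$ we have $\Theta_i(U_i)\le C_1\Sigma$. Lemma 6 gives
$$\tau_i(U_i)\le(C_*+C_1/2)g_i\qquad(i\ge j),\tag{17}$$
the case $i>J$ being trivial. In particular $\Theta_{j-1}(U_j)\le C_1\Sigma\le c_0/2$.

The field $U_j+v$ solves the equation for $U_{j-1}$ exactly when
$$v=\theta_j+K_{>j-1}(B_{U_j}v+v\otimes v).$$
By Lemma 7(b), $U_{j-1}$ exists and $\|U_{j-1}-U_j\|_\infty\le2C_32^jg_j$. The same bound holds at the higher levels, and summing gives the second part of (15) for $U_{j-1}$. Lemma 7(a) at level $i$, together with (17), now gives
$$\tau_i(U_{j-1})\le(C_*+C_1/2+8C_2)g_i=C_1g_i\qquad(i\ge j).$$
This closes the induction.

For (16), let $V=(U_j+U_i)/2$. By (15) and Lemma 7(a), $\tau_i(V)\le Cg_i$. The equations give $U_j-U_i=L_i^V\Xi_i$. Hence
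$$U_j\otimes U_j-U_i\otimes U_i=R_i^V\Xi_i,\qquad\Xi_i=\Xi_{i-1}+\theta_i+K_iR_i^V\Xi_i .$$
Therefore
$$\|\Xi_i\|_{X_i^\infty}\le(1-Cg_i)^{-1}\big(\|\Xi_{i-1}\|_{X_{i-1}^\infty}+C_32^ig_i\big).$$
Iterating and using (14) proves both bounds. ∎

**Lemma 10.** *For $1\le j\le J$ we have $\mu(\Omega_j\setminus\Omega_{j-1})\le(C/\Gamma)^{4j}$. Consequently $\mu(\Omega_0)\ge1-C\Gamma^{-4}$.*

*Proof.* For two times $t,t'$ put $\omega=\min(1,2^j|t-t'|^{1/2})$. Let
$$b_1=b_3=\frac{2^jg_j}{\Gamma\sqrt j},\qquad b_2=\Sigma_jb_1.$$
Note that $2^j\gamma_j\le b_1$.

*Step 1: Lipschitz bounds.* Let $z,z'\in\Omega_j$ with $z'-z=\sqrt\epsilon\,GQ_\epsilon h$, and put $\hat O^n=O_j^n(z')-O_j^n(z)$. We claim that
$$|\hat O^n(t,x)-\hat O^n(t',x)|\le Cb_n\,\omega\,\|h\|\qquad(n=2,3).\tag{18}$$
This is trivial for $j=J$. Otherwise write $U=U_j(z)$, $U'=U_j(z')$, $v=U'-U$ and $F=U'\otimes U'-U\otimes U$. Apply Lemma 8 with
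$$\lambda=1,\quad(q,p)=(\infty,2),\quad f_i=z_i'-z_i,\quad s_i=Cg_i,\quad a=C\gamma_j\|h\|.$$
The hypothesis on $U$ is (15), and the hypotheses on $f_i$ follow from (7). The hypothesis on $\phi_i=\Xi_i(z')-\Xi_i(z)$ follows from (16). No smallness of $h$ is needed. In particular $\|v\|_{\infty,2}\le Ca$.

By (10) and Lemma 4,
$$\|(R_j^{U'}-R_j^U)e\|_{Y_{j+1}^{\infty,2}}\le4\|v\|_{\infty,2}\|L_j^Ue\|_\infty\le Ca.$$
Since $\ell$ is fixed, moving time derivatives onto $S_{j+\ell}$ gives $\|\hat O^3\|_{X_{j+1}^{\infty,2}}\le Ca$. So the time increment of $\hat O^3$ has $L^2_x$ norm at most $Ca\,\omega$.

Next,
$$\hat O^2=S_jKF+\sum_{i>j}4^{-i}\Pi_jm\mathcal A_iF.$$
Count the first term as $i=j$. By (9) and Lemma 8, the $i$-th term has $X_i^{\infty,2}$ norm at most $C2^{j-i}\Sigma_ja$. So the time increment of $\hat O^2$ has $L^2_x$ norm at most
$$C\Sigma_ja\sum_{i\ge j}2^{j-i}\min(1,4^i|t-t'|)\le C\Sigma_ja\,\omega.$$
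Bernstein's inequality from $L^2_x$ to $L^\infty_x$ costs a factor $C2^j$, and (18) follows.

*Step 2: symmetry.* Fix $x$. Let $\iota$ act on vector fields by $\iota u(t,y)=-u(t,2x-y)$, and on matrix fields by $\iota F(t,y)=F(t,2x-y)$. It commutes with $K$, $S_i$ and $\Pi_i$, and it preserves $\mu$ because $\sigma_\epsilon$ is even.

By uniqueness, $U_j(\iota z)=\iota U_j(z)$. Since $\iota e=-e$, we also have $R_j^{\iota U}e=-\iota R_j^Ue$. Thus $\Omega_j$ is invariant, and each $O_j^n(t,x)$ changes sign under $z\mapsto\iota z$.

*Step 3: concentration.* Let $\mathcal F$ be a real Borel function on $\Omega_j$ that is odd under $\iota$ and $b$-Lipschitz in Cameron–Martin directions. For $u>0$, the sets $E_\pm=\Omega_j\cap\{\pm\mathcal F\ge u\}$ have the same measure. Moreover $E_-$ is disjoint from $E_++r\mathcal B$ when $r<2u/b$. By (4),
$$\mu(E_\pm)\le\Phi(-u/b)\le e^{-u^2/(2b^2)}.$$
Apply this to the components of $O_j^n(t,x)-O_j^n(t',x)$. For $n=2,3$ and $r\ge2$ we obtain
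$$\big\|\mathbf 1_{\Omega_j}\big(O_j^n(t,x)-O_j^n(t',x)\big)\big\|_{L^r(\mu)}\le Cb_n\sqrt r\,\omega.\tag{19}$$
The same holds for $n=1$. That increment is centred Gaussian with variance at most
$$C\omega^2\sum_{l\le j}4^l\gamma_l^2\le C\omega^2\frac{g_j^2}{\Gamma^2}\sum_{l\le j}\frac{4^l4^{\vartheta(j-l)}}l\le C\omega^2b_1^2 .$$

*Step 4: suprema.* Each observable is continuous and vanishes at $t=0$, almost surely. Take $r=4j$. On a time interval of length $4^{-j}$, dyadic chaining and (19) bound the $L^r(\mu)$ norm of $\mathbf 1_{\Omega_j}\sup_t|O_j^n(t,x)|$ by
$$Cb_n\sqrt r\sum_{l\ge0}2^{l/r-l/2}\le Cb_n\sqrt r.$$
Sum the $r$-th powers over the $C4^j$ intervals and integrate in $x$. Then use Bernstein's inequality $\|O\|_{L^\infty_x}\le C4^{j/r}\|O\|_{L^r_x}$. This gives
$$\int_{\Omega_j}\|O_j^n\|_\infty^{4j}\,d\mu\le(Cb_n\sqrt j)^{4j}.$$
The threshold in the definition of a good level is $\Gamma b_n\sqrt j$. Markov's inequality concludes the proof. ∎

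## 5. Approximate superposition

The next proposition says that a typical noise and a control of bounded energy barely interact. Write $[f]_y=f(\cdot+y)-f$ for a spatial increment.

**Proposition 11.** *There are sets $\Omega^\epsilon$ with $\mu(\Omega^\epsilon)\to1$ such that, for $z\in\Omega^\epsilon$ and $i\ge1$,*
$$\|D_iz\|_\infty\le C2^ig_i,\qquad\|D_i\mathcal N(z)\|_\infty\le C2^ig_i\Sigma_i.\tag{20}$$
*Moreover, let $\varrho>0$ and let $\epsilon$ be small depending on $\varrho$. For every $z\in\Omega^\epsilon$ and every $f=e^{t\Delta}u_0+G\varphi$ with $\|u_0\|_H+\|\varphi\|_{L^2H^{-1}}\le\varrho$, the function $v=\mathcal S(z+f)-\mathcal S(z)$ satisfies*
$$\|v-\mathcal S(f)\|_Z\le C_\varrho\Sigma,\tag{21}$$
$$\|[v]_y\|_Z\le C_\varrho\Big(\|[f]_y\|_Z+\sum_{i\ge1}\min(1,2^i|y|)\Sigma_i\Big).\tag{22}$$

*Proof.* First fix $J$ and $z\in\Omega_0$. Put $U=U_0=\mathcal S(S_Jz)$.

The first bound in (20) holds for $i\le J$ by the definition of a good level. For the second, note that
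$$\|D_iKF\|_\infty\le C2^{-i}\|F\|_{Y_i^\infty}.$$
This holds because $D_iK$ has a kernel of $L^1$ norm at most $C2^{-i}$, and $D_iK\partial_tF_1=D_imF_1+\Delta D_iKF_1$ when $F_1(0)=0$. Now write
$$D_i\mathcal N(S_Jz)=D_iO_i^2+D_iK(U\otimes U-U_i\otimes U_i).$$
By (16), its supremum norm is at most $C2^ig_i\Sigma_i$.

Next let $\bar v=e^{t\Delta}u_0+G\bar\varphi$ with $\bar\varphi\in L^2H^{-1}$, and put $a=\|u_0\|_H+\|\bar\varphi\|_{L^2H^{-1}}$. Apply Lemma 8 with $j=0$, $\lambda=0$, $s_i=C_1g_i$ and $f_i=(S_i-S_{i-1})\bar v$ for $i\le n$. By (3), (7) and (8), its hypotheses hold for both energy pairs, with $Ca$ in place of $a$.

Let $n\to\infty$, using that $S_n\bar v\to\bar v$ in $L^4_{t,x}$ and that $R_0^U$ is bounded on that space. With $F=R_0^U\bar v$ and $r=KF$, we have
$$D_ir=\sum_{l\ge\max(1,i-1)}4^{-l}D_im\mathcal A_lF.$$
Lemma 8 and (14) therefore give
$$\|r\|_Z\le C\Sigma a,\qquad\|D_ir\|_Z\le C\Sigma_ia.\tag{23}$$

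Now put $v_J=\mathcal S(S_Jz+f)-U\in L^4_{t,x}$ and $\bar v=f+K(v_J\otimes v_J)$. Then $v_J=\bar v+KB_Uv_J$. Hence $v_J=\bar v+r$ with $r=KR_0^U\bar v$. In other words,
$$v_J=\mathcal S(f+r).$$
By causality and (23), for every $t\le T$,
$$\|r\mathbf 1_{[0,t]}\|_{4,4}\le C\Sigma\big(\varrho+\|v_J\mathbf 1_{[0,t]}\|_{4,4}^2\big).$$
As long as the left side is at most $1$, boundedness and causality of $\mathcal S$ give $\|v_J\mathbf 1_{[0,t]}\|_{4,4}\le C_\varrho$. The left side is then at most $C_\varrho\Sigma\le\frac12$. By continuity in $t$ this persists up to $T$.

So (23) holds with $a\le C_\varrho$. The map $\mathcal S$ is Lipschitz on bounded subsets of $Z$ and commutes with translations. This gives (21) and (22) for $v_J$.

Finally, let $\Omega^\epsilon$ be the set of $z$ that belong to $\Omega_0$ for infinitely many $J$. Lemma 10 gives $\mu(\Omega^\epsilon)\ge1-C\Gamma^{-4}$. Since $S_Jz\to z$ in $L^4_{t,x}$, we have $\mathcal N(S_Jz)\to\mathcal N(z)$ and $v_J\to v$ in $Z$. All the bounds pass to the limit. ∎

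## 6. Proofs of the main results

Put $f_\epsilon^h=e^{t\Delta}u_0+GQ_\epsilon h$. Then $\mathcal S(f_\epsilon^h)$ is the Navier–Stokes solution with force $Q_\epsilon h$.

Suppose $h_n\rightharpoonup h$ and $\epsilon_n\to0$. Then $Q_{\epsilon_n}h_n$ and $Qh_n$ converge weakly to $Qh$ in $L^2H^{-1}$. The corresponding solutions are bounded in $L^\infty H\cap L^2H^1$, with time derivatives bounded in $L^2H^{-1}$. By the Aubin–Lions lemma and uniqueness, they converge to $u^h$ in $L^2H\cap C([0,T];H^{-1})$.

Consequently, on every ball $\|h\|\le\varrho$, the map $h\mapsto u^h$ is continuous from the weak topology to $C([0,T];H^{-1})$, and
$$\sup_{\|h\|\le\varrho}\|\mathcal S(f_\epsilon^h)-u^h\|_{C([0,T];H^{-1})}\to0.\tag{24}$$

### Proof of Theorem 1

Let $\mathcal E=C([0,T];H^{-1})$ and $\vartheta=\frac12$. The level set $\{I\le\varrho^2/2\}=\{u^h:\|h\|\le\varrho\}$ is compact, by the continuity just shown.

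By (20), $\|\mathcal S(z)\|_{\mathcal E}\le C\Sigma$ on $\Omega^\epsilon$. Together with (21) and (24), this gives, for every $\varrho$,
$$\sup_{z\in\Omega^\epsilon,\ \|h\|\le\varrho}\|\mathcal S(z+f_\epsilon^h)-u^h\|_{\mathcal E}\to0.\tag{25}$$

Fix $\eta,\varrho>0$ and take $\epsilon$ small, so that in particular $\mu(\Omega^\epsilon)\ge\frac12$. If $z_\epsilon\in\Omega^\epsilon+\epsilon^{-1/2}\varrho\mathcal B$, then by (25) $u_\epsilon$ is within $\eta$ of $\{I\le\varrho^2/2\}$. So (4) gives
$$\mathbb P\big(\operatorname{dist}_{\mathcal E}(u_\epsilon,\{I\le\varrho^2/2\})\ge\eta\big)\le e^{-\varrho^2/(2\epsilon)}.$$
For fixed $h$ and small $\epsilon$, (25) and (5) give
$$\mathbb P(\|u_\epsilon-u^h\|_{\mathcal E}<\eta)\ge\mu(\Omega^\epsilon+GQ_\epsilon h)\ge\frac14\exp\Big(-\frac{\|h\|^2}{2\epsilon}-\frac{2\|h\|}{\sqrt\epsilon}\Big).$$
These are the Freidlin–Wentzell upper and lower bounds. For a good rate function they imply the LDP. ∎

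### Proof of Theorem 2

Here $\gamma_j\le C\sqrt\epsilon\,2^{-(1-\alpha)j}$, so $\Lambda_\epsilon\to0$. Choose $\vartheta\in(0,1-\alpha)$ with $s<2\vartheta-1$. Then $s_+:=\max(s,0)<\vartheta$, and
$$g_j\le\Sigma_j\le C\Gamma\sqrt\epsilon\,2^{-\vartheta j},\qquad\Gamma\sqrt\epsilon\to0.$$
By (20), $\mathcal N(z)\to0$ in $C([0,T];H^s)$, uniformly on $\Omega^\epsilon$.

Let $z\in\Omega^\epsilon$, $\|h\|\le\varrho$ and $v=\mathcal S(z+f_\epsilon^h)-\mathcal S(z)$. By (3),
$$\|[f_\epsilon^h]_y\|_Z\le C\big(\|[u_0]_y\|_H+\varrho|y|^{1-\alpha}\big),$$
and the same holds with $Q$ in place of $Q_\epsilon$. By (21), (22) and the Lipschitz property of $\mathcal S$, both $v$ and $u^h$ take their values in
$$\mathcal K=\big\{w\in H:\ \|w\|_H\le C_\varrho,\ \ \|[w]_y\|_H\le C_\varrho(\|[u_0]_y\|_H+|y|^\vartheta)\text{ for }|y|\le1\big\}.$$
This set is compact in $H$ by the Kolmogorov–Riesz theorem. If $s>0$, it is also compact in $H^s$, by dominated convergence in the integral $\int_{|y|\le1}\|[w]_y\|_H^2|y|^{-2-2s}dy$.

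The identity map of $\mathcal K$ is therefore uniformly continuous from $H^{-1}$ to $H^{s_+}$. So the continuity of $h\mapsto u^h$, and the uniform convergence $v-u^h\to0$ given by (21) and (24), both hold in $C([0,T];H^{s_+})$. We conclude that $I$ is a good rate function on $\mathcal E=C([0,T];\mathcal X)$, and that
$$\sup_{z\in\Omega^\epsilon,\ \|h\|\le\varrho}\|\mathcal S(z+f_\epsilon^h)-z-u^h\|_{C([0,T];H^s)}\to0.\tag{26}$$

Suppose $z_\epsilon\to0$ in probability in $\mathcal E$. Intersect $\Omega^\epsilon$ with $\{\|z\|_{\mathcal E}\le\eta_\epsilon\}$, where $\eta_\epsilon\to0$ so slowly that the measure still tends to $1$. Then (26) implies (25), and the LDP follows as before.

Conversely, the LDP implies that $u_\epsilon$ converges in probability in $\mathcal E$ to $u^0$, the only zero of $I$. Then (26) with $h=0$ gives $z_\epsilon\to0$ in probability in $\mathcal E$. ∎

### Proof of Corollary 3

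Let $s\le-\alpha$, so that $s\le0$ and $s<1-2\alpha$. Theorem 2 applies with $\mathcal X=H^s$. We claim that $z_\epsilon\to0$ in probability in $C([0,T];H^s)$ if and only if
$$\epsilon\sum_k|k|^{2s-2}\sigma_\epsilon(k)^2\to0.\tag{27}$$

The expression in (27) is comparable to $\mathbb E\|z_\epsilon(T)\|_{H^s}^2$. Centred Gaussian vectors that tend to zero in probability do so in $L^2$. So (27) is necessary.

For sufficiency, let $z^{(j)}$ be the part of $z_\epsilon$ with $2^{j-1}\le|k|<2^j$, and let $V_j$ be the sum of $\epsilon|k|^{-2}\sigma_\epsilon(k)^2$ over these $k$. On a time interval of length $4^{-j}$, Doob's inequality applied to each mode gives $\mathbb E\sup\|z^{(j)}\|_H^2\le CV_j$. The supremum of $\|z^{(j)}\|_H$ is $C\gamma_j$-Lipschitz in Cameron–Martin directions. Gaussian concentration and a union bound over the $C4^j$ intervals give
$$\mathbb E\sup_{t\le T}\|z^{(j)}(t)\|_H^2\le C(V_j+j\gamma_j^2).$$
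Multiply by $4^{sj}$ and sum, using $\sum_jj\gamma_j^2\le\Lambda_\epsilon^2\to0$. This proves the claim.

For the noise (2), the expression in (27) is $O(\epsilon)$ when $s<-\alpha$, and is comparable to $\epsilon\log(1/\delta)$ when $s=-\alpha$. ∎
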